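# An Explicit Noise Threshold for Pattern Switching in Strongly Coupled Swarms with Random Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that noise can drive a delay-coupled swarm from a disordered ring to an aligned rotating state. We prove that this transition occurs in large, strongly coupled swarms with random pairwise delays, and we compute its threshold. The ring exerts a friction $\gamma(D)$ on the center of mass, which we obtain in closed form. It first falls and then rises with the noise intensity $D$, while the delays supply a gain $\beta$. The ring attracts when $\gamma(D)>\beta$. In the bounded window where $\gamma(D)<\beta<1$, the swarm leaves the ring permanently, and the rotating state is the only local minimum of a free energy. The threshold increases with the width of the delay distribution. We also obtain the dwell time, bistability below the threshold, and a second threshold at which the ring regains stability.

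## I. Introduction

Self-propelled agents that attract one another form a few characteristic patterns, and both communication delay and noise affect which one appears. Without delay, noise destroys translational motion [1], [2], and the noise-free ring states are provably stable [3].

Delay creates a *rotating state*, in which a compact, aligned group travels around a circle [4], [5]. It can coexist with the *ring state*, in which agents circle a resting center of mass in both directions. A second-moment closure reproduces this bistability [6]. Hindes et al. [7] found the exact linear stability boundaries of the rotating state and of the one-directional ring. Both analyses omit noise.

Mier-y-Teran-Romero, Forgoston and Schwartz [5] observed numerically that enough noise turns the ring into the rotating state, with hysteresis. Lindley, Mier-y-Teran-Romero and Schwartz [8] found the same threshold behavior for random delays. In their simulations of 50 agents, the threshold and the dwell time in the ring both grew with the spread of the delays. To our knowledge, the threshold has not been derived, nor shown to persist as the population grows.

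Here we do both for strong coupling. We use stochastic averaging, which has been applied to a single trapped self-propelled particle [9], [10]. The resulting ring distribution has the form known for two-mode ring lasers [11]. The damping of the center of mass by the velocity covariance appears in [6], and noise-induced oscillations have been proved by slow-fast methods in other mean-field models [12]. Our contribution is to reduce the delayed noisy swarm rigorously to a system with a free energy, and to determine its stable states and thresholds.

## II. Swarm Model

The model of [8] is

$$\ddot r_i=f(\dot r_i)-\frac aN\sum_{j\ne i}\big(r_i(t)-r_j(t-\tau_{ij})\big)+\sqrt{2D}\,\dot W_i,\qquad f(v)=(1-|v|^2)v. \tag{1}$$

Here $r_i\in\mathbb R^2$, $D>0$, and the $W_i$ are independent Brownian motions. The delays are drawn once, independently, from the uniform law $\rho$ with mean $\mu_\tau$ and standard deviation $\sigma_\tau$.

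Put $\varepsilon=a^{-1/2}$, $\theta=\mu_\tau/\varepsilon$ and $w=\sqrt{3a}\,\sigma_\tau$, so that $\tau/\varepsilon$ is uniform on $[\theta-w,\theta+w]$. Write $\operatorname{sinc}x=\sin x/x$. For $0\le w<\pi/\sqrt2$, let $\Omega$ be the unique root in $(1,\sqrt2]$ of $\Omega^2=1+\operatorname{sinc}(w\Omega)$. Define

$$\beta=(\Omega^2-1)\Big(a\mu_\tau-\frac{\pi\sqrt a}{\Omega}\Big),\qquad \frac1c=2-\frac w\Omega\operatorname{sinc}'(w\Omega)+i\pi\Big(1-\frac1{\Omega^2}\Big). \tag{2}$$

Note that $\operatorname{Re}c>0$. We let $a\to\infty$ in such a way that $\beta$ converges and $w$ converges to a limit below $\pi/\sqrt2$. In limiting statements, the same letters denote the limits. For large $a$, $\tau/\varepsilon$ lies in a compact subinterval of $(0,6)$.

The histories for $t\le0$ are

$$r_i(t)=\sqrt2\,\varepsilon\operatorname{Im}\big(A_ie^{it/\varepsilon}+\Omega^{-1}P_{\rm in}e^{i\Omega t/\varepsilon}\big).$$

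The $A_i\in\mathbb C^2$ have a common centered law $\nu_{\rm in}$, and are independent of each other, the delays and the noise. The *seed* $P_{\rm in}\in\mathbb C^2$ is an initial oscillation of the center of mass. We fix an arbitrarily large $B$, on which constants may depend, and assume $|P_{\rm in}|+\int e^{2|A|^2}d\nu_{\rm in}<B$.

The mean-field equation is

$$\ddot X=f(\dot X)-a\Big(X-\int R(t-\tau)\rho(d\tau)\Big)+\sqrt{2D}\,\dot W,\qquad R=\mathbb EX. \tag{3}$$

The delays are bounded below, and $(f(v)-f(v'))\cdot(v-v')\le|v-v'|^2$. The method of steps therefore gives a unique solution, with all moments finite.

**Lemma 1.** *Let $X_i$ solve (3) with the history and noise of agent $i$. Then*

$$\mathbb E\sup_{t\le T}\big(|r_i-X_i|^2+|\dot r_i-\dot X_i|^2\big)\le C_{a,T}/N.$$

*Proof.* We use the usual coupling [13]. The $X_i$ satisfy (1) up to a force of size $a|\zeta_i|$, where

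$$\zeta_i=\frac1NX_i(t)+\frac1N\sum_{j\ne i}X_j(t-\tau_{ij})-\int R(t-\tau)\rho(d\tau).$$

The summands are independent with mean equal to the integral, so $\mathbb E|\zeta_i|^2\le C/N$. Let $e(t)$ be the average over $i$ of the suprema in the statement, taken up to time $t$. The bound on $f$ gives $e(t)\le C\int_0^t(e+N^{-1}\sum_i|\zeta_i|^2)\,ds$. Gronwall's inequality and exchangeability finish the proof. ∎

Set $V=\dot R$, $u=\dot X-V$, $y=(X-R)/\varepsilon$ and $\bar f=\mathbb Ef(V+u)$. Let $\nu_\varepsilon(t)$ be the law of the centered amplitude $A=2^{-1/2}(u+iy)e^{-it/\varepsilon}$. Equation (3) becomes

$$dA=2^{-1/2}e^{-it/\varepsilon}\big[(f(V+u)-\bar f)\,dt+\sqrt{2D}\,dW\big], \tag{4}$$

$$\dot V+\varepsilon^{-1}\int_0^6\Pr(\tau>\varepsilon s)\,V(t-\varepsilon s)\,ds=\bar f. \tag{5}$$

**Lemma 2.** *There is an amplitude $P_\varepsilon(t)\in\mathbb C^2$, with $P_\varepsilon(0)=P_{\rm in}+O(\varepsilon)$, such that*

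$$\dot P_\varepsilon=(c\beta+o(1))P_\varepsilon+\sqrt2\,(c+o(1))e^{-i\Omega t/\varepsilon}\bar f, \tag{6}$$

$$\big|V-\sqrt2\operatorname{Re}(P_\varepsilon e^{i\Omega t/\varepsilon})\big|\le C\varepsilon\big(1+\sup_{[0,t]}|\bar f|\big). \tag{7}$$

*Proof.* In the time $t/\varepsilon$, the characteristic function of (5) is

$$\Delta(\lambda)=\lambda+\int_0^6\Pr(\tau>\varepsilon s)e^{-\lambda s}ds=\frac{\lambda^2+1-\mathbb Ee^{-\lambda\tau/\varepsilon}}{\lambda}.$$

First take $\theta=\pi/\Omega$, and multiply all delays by $\alpha\in(0,1]$. Zeros with $\operatorname{Re}\lambda\ge0$ satisfy $0<|\lambda|\le\sqrt2$. For small $\alpha$ there are none, since $\operatorname{Re}\Delta>0$ on that set.

A zero $i\omega$ with $\omega>0$ requires $1-\omega^2=e^{-i\pi\alpha\omega/\Omega}\operatorname{sinc}(\alpha w\omega)$. The sinc factor is positive and $\alpha\omega/\Omega<2$, so $\alpha\omega=\Omega$. Then $\omega^2=\Omega^2$ and $\alpha=1$. By continuation, at $\alpha=1$ the only zeros with $\operatorname{Re}\lambda\ge0$ are $\pm i\Omega$.

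Differentiation gives $\Delta'(i\Omega)=1/c$ and $\partial_\theta\Delta(i\Omega)=1-\Omega^2$. The actual mean delay is $\theta=\pi/\Omega+\varepsilon\beta/(\Omega^2-1)$, so this zero moves to $\lambda_\varepsilon=i\Omega+\varepsilon(c\beta+o(1))$.

The function $\Delta-\lambda$ is uniformly bounded on $\operatorname{Re}\lambda\ge-1$. Hence, for some fixed $\eta\in(0,1)$, the only zeros in $\operatorname{Re}\lambda\ge-\eta$ are $\lambda_\varepsilon$ and $\bar\lambda_\varepsilon$. On the boundary line, $1/\Delta-1/(\lambda+2)=O((1+|\lambda|)^{-2})$ uniformly. Shifting the inverse Laplace contour to that line shows that the fundamental solution is

$$2\operatorname{Re}\big(e^{\lambda_\varepsilon s}/\Delta'(\lambda_\varepsilon)\big)+O(e^{-\eta s}).$$

The history of $V$ differs by $O(\varepsilon)$ from the free solution $\sqrt2\operatorname{Re}(P_{\rm in}e^{\lambda_\varepsilon t/\varepsilon})$. This difference acts as a bounded force on $[0,6\varepsilon]$. Variation of constants now gives (6) and (7). ∎

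For $A,P\in\mathbb C^2$, write

$$S=|A|^2,\quad p=|P|^2,\quad h=h(A)=\big(|A_1|^2-|A_2|^2,\ 2\operatorname{Re}A_1\bar A_2\big),\quad k=h(P),\quad q=|k|.$$

Then $|h|\le S$ and $q\le p$. The center of mass moves on a circle when $q=0$ and on a line when $q=p$.

Average $\frac12|v|^4-|v|^2$ over both phases in $v=\sqrt2\operatorname{Re}(Pe^{i\varphi_1}+Ae^{i\varphi_2})$. The result is

$$U(P,A)=\tfrac12(p^2+S^2)+\tfrac14(q^2+|h|^2)+2pS+k\cdot h-p-S.$$

We will show that $Q_\varepsilon=(P_\varepsilon,\nu_\varepsilon)$ follows the *averaged system*

$$\dot P=-c\,\partial_{\bar P}\mathcal U,\qquad \partial_t\nu=\tfrac14\nabla\cdot\big(D\nabla\nu+(\nabla U-\ell)\nu\big). \tag{8}$$

Here $\mathcal U=\int U\,d\nu-\beta p$ and $\ell=\int\nabla U\,d\nu$, and $\nabla$ is the gradient in $A\in\mathbb C^2=\mathbb R^4$.

## III. Results

Let $\nu^P$ be the probability law proportional to $e^{-U(P,A)/D}dA$. The *ring state* is $(0,\nu^0)$. As $D\to0$, it concentrates on the two unit-speed circular motions of radius $a^{-1/2}$.

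With $\Phi$ the standard normal distribution function, define

$$g(z)=\Phi(z)e^{z^2/6},\quad G(z)=\int_{-\infty}^zg,\quad n(z)=\frac{2z}3+\frac{g(z)}{G(z)},\quad M(\kappa)=\sqrt D\,n\Big(\frac\kappa{\sqrt D}\Big).$$

The mean square speed in the ring turns out to be $M(1)$. The friction it exerts on the center of mass is

$$\boxed{\ \gamma(D)=2M(1)-1=\frac13+2\sqrt D\,\frac{g(D^{-1/2})}{G(D^{-1/2})}\ } \tag{9}$$

The *rotating state* is the set $\mathcal R=\{(P,\nu^P):q=0,\ p=p_*\}$, where

$$p_*+2M(1-2p_*)=1+\beta,\qquad p_*>1. \tag{10}$$

We measure distance by $|P-P'|+\mathcal W_2(\nu,\nu')$, with $\mathcal W_2$ the Wasserstein distance. The swarm *settles* in a set if, for each $\delta>0$, there are $T$ and $a_0$ such that $Q_\varepsilon(t)$ is within $\delta$ of that set for all $t\ge T$ and all $a\ge a_0$.

**Theorem.** *The function $\gamma$ decreases strictly to a minimum $\gamma_{\min}<1$ and then increases strictly to infinity. As $D\to0$, $\gamma(D)=1-2D+O(D^2)$. Let $\gamma_{\min}<\beta<1$, and let $D_{\rm crit}<D_+$ be the two roots of $\gamma(D)=\beta$.*

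1. ***Ring.*** *If $D<D_{\rm crit}$ or $D>D_+$, then for every $\nu_{\rm in}$ and every sufficiently small seed, the swarm settles in the ring. This holds for any $\beta$ and $D$ with $\gamma(D)>\beta$.*

2. ***Rotating state.*** *For every $D<D_+$, equation (10) has exactly one solution. The swarm settles in $\mathcal R$ from all initial data sufficiently close to $\mathcal R$.*

3. ***Switching.*** *Let $D_{\rm crit}<D<D_+$ and $P_{\rm in}\ne0$.*
   - *There are $T$, $a_0$ and a seed-independent $b'>0$ such that $|P_\varepsilon(t)|\ge b'$ for all $t\ge T$ and $a\ge a_0$.*
   - *The solution of (8) converges either to $\mathcal R$ or to a set of oscillations on a line. The only local minima of the free energy (11) below are the points of $\mathcal R$.*
   - *If $\nu_{\rm in}$ is invariant under a quarter turn of the plane, as $\nu^0$ is, the swarm settles in $\mathcal R$ for an open set of seeds. This set contains every nonzero circular seed, however small.*

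4. ***Dwell time.*** *In the same window, let $T_{\rm dwell}$ be the first time that $|P_\varepsilon|$ reaches a small fixed level $b>0$. Then*

$$\lim_{P_{\rm in}\to0}\ \lim_{a\to\infty}\frac{T_{\rm dwell}}{\log(1/|P_{\rm in}|)}=\frac1\Lambda,\qquad \Lambda=(\operatorname{Re}c)\,\big(\beta-\gamma(D)\big).$$

By Lemma 1 and the law of large numbers, these conclusions pass to the center of mass and empirical distribution of (1). They hold at fixed large $a$, on any bounded time interval, with probability tending to one as $N\to\infty$.

At fixed $a$ and $\mu_\tau$, increasing $\sigma_\tau$ lowers $\Omega$, and hence lowers both positive factors of $\beta$ in (2). So $D_{\rm crit}$ increases strictly and $D_+$ decreases, until the window closes at $\beta=\gamma_{\min}$. For $\sigma_\tau=O(a^{-3/4})$, expanding (2) and (9) gives

$$\beta=a\mu_\tau-\pi\sqrt{\frac a2}-\frac{\pi a^{3/2}\sigma_\tau^2}{4\sqrt2}+o(1),\qquad D_{\rm crit}=\frac{1-\beta}2+O\big((1-\beta)^2\big).$$

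### A. Averaging

Let $\mathcal X$ be the set of $(P,\nu)$ with $\nu$ centered and $|P|+\int e^{S/2}d\nu\le C_*$. It is compact, convergence of $\nu$ in it is weak convergence, and all polynomial moments are continuous on it. We call a solution of (8) in $\mathcal X$ an *orbit*.

**Lemma 3.** *For a suitable $C_*$ and all large $a$, $Q_\varepsilon(t)\in\mathcal X$ for all $t\ge0$, and the right side of (7) is $O(\varepsilon)$. As $\varepsilon\to0$, any time translates of $Q_\varepsilon$ have a subsequence converging locally uniformly to an orbit. Any sequence of orbits also has such a subsequence. An orbit is determined by its initial value.*

*Proof.* *Step 1: conditional bounds.* Let $T_\varepsilon$ be the first time that $|P_\varepsilon|+\mathbb ES^2$ reaches a constant $K$, chosen in Step 3. Before that time, $|\bar f|\le C_K(1+|V|^3)$. By (7) and continuity, $V$ and $\bar f$ are then uniformly bounded for small $\varepsilon$.

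Let $L=S+\varepsilon\,u\cdot y/\sqrt{1+|y|^2}$, so that $S/2-1\le L\le2S+1$. The generator $\mathcal L$ of $(y,u)$ satisfies

$$\mathcal Le^L\le\big(C-\tfrac12|u|^4-|y|\big)e^L\le C'-e^L.$$

Thus $\mathbb Ee^L$ is bounded on $[0,T_\varepsilon]$, uniformly in $\varepsilon$. This determines $C_*$ from $K$ and $B$.

*Step 2: limits.* Let $\psi$ be smooth with compact support. On $[0,T_\varepsilon]$, both $P_\varepsilon$ and $\int\psi\,d\nu_\varepsilon$ are uniformly Lipschitz, so the Arzelà–Ascoli theorem applies. It applies to orbits for the same reason.

By (4), (6) and (7), the derivatives of these quantities have the form

$$\sum_{|j|+|j'|\le4}e^{i(j+j'\Omega)t/\varepsilon}\,b_{jj'}(Q_\varepsilon(t))+o(1),$$

with each $b_{jj'}$ continuous on $\mathcal X$. Since $1<\Omega\le\sqrt2$, only $j=j'=0$ has zero frequency. Along a locally uniformly convergent subsequence, the Riemann–Lebesgue lemma removes the other terms.

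It remains to average over the two phases. The average of $2^{-1/2}e^{-i\varphi_2}f(v)$ is $-\frac14\nabla U$, and that of $\sqrt2e^{-i\varphi_1}f(v)$ is $-\partial_{\bar P}U$. The noise generator averages to $\frac D4\nabla^2$. This gives (8).

*Step 3: the bounds hold forever.* For a solution of (8), put $m=\int S\,d\nu$ and $m_2=\int S^2d\nu$. Centering and $|k\cdot h|\le pS$ give

$$\frac d{dt}\Big(\frac p{2\operatorname{Re}c}+m\Big)\le-(p+m)^2+(1+\beta)p+m+2D.$$

Once $p$ and $m$ are bounded, the inequality $(\int|A|^3d\nu)^2\le m\,m_2$ gives $\dot m_2\le C(1+m_2)-2m_2^{3/2}$.

We can therefore choose $K$, independently of $C_*$, so that $|P|+m_2\le K-1$ on every solution that starts from our initial data or is defined for all negative times. If $T_\varepsilon$ were finite along a sequence $\varepsilon\to0$, translation by $T_\varepsilon$ would produce such a solution reaching $K$. Hence $T_\varepsilon=\infty$ for small $\varepsilon$.

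*Step 4: uniqueness.* By the superposition principle [14], the laws $\nu_t$ of an orbit are the marginals of $dA=-\frac14(\nabla U-\ell)dt+\sqrt{D/2}\,dW'$, with $W'$ a Brownian motion in $\mathbb R^4$. Drive two such equations with the same noise and initial value.

The function $U+S$ is convex in $A$, and the $P$-dependent part of $\nabla U$ is linear in $A$. The terms $\ell$ drop out by centering, and $\dot P$ involves only second moments of $A$. So $e=|P-P'|^2+\mathbb E|A-A'|^2$ satisfies $\dot e\le Ce$, and $e=0$. ∎

### B. Free energy

Define

$$\mathcal F(P,\nu)=\mathcal U+D\int\nu\log\nu=\Psi(P)+D\int\log\frac{d\nu}{d\nu^P}\,d\nu, \tag{11}$$

where $\Psi(P)=-\beta p-D\log\int e^{-U/D}dA$. Then $\mathcal F\ge\Psi$, with equality only for $\nu=\nu^P$.

**Lemma 4.** *Every limit point of an orbit, as $t\to\pm\infty$, is an equilibrium $(P,\nu^P)$ with $P$ a critical point of $\Psi$.*

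*Let $\mathcal K$ be a compact set of equilibria whose $P$-components are local minima of $\Psi$, share one value of $\Psi$, and are isolated from other critical points. Then the initial data whose orbits converge to $\mathcal K$ form an open set, containing all data close enough to $\mathcal K$. For these data the swarm settles in $\mathcal K$.*

*Proof.* The Fokker–Planck equation in (8) has constant diffusion and a cubic drift, whose coefficients are bounded and Lipschitz in time. Apply interior parabolic estimates [15] on cylinders of radius $(1+|A|)^{-3}$, and use the Gaussian moment bound. Away from the initial time, $\nu$ is a positive density, and it and its first two derivatives are uniformly $O(e^{-S/4})$. On such densities $\mathcal F$ is bounded and continuous.

Let $J=D\nabla\log\nu+\nabla U-\ell$, so that $\int J\,d\nu=0$. Integration by parts gives

$$\dot{\mathcal F}=-2(\operatorname{Re}c)\,|\partial_{\bar P}\mathcal U|^2-\tfrac14\int|J|^2d\nu.$$

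Limits of time translates thus have constant $\mathcal F$, and both terms vanish on them. In particular $\nu\propto e^{(\ell\cdot A-U)/D}$. The mean of this law is the gradient of an even, strictly convex function of $\ell$. Centering forces $\ell=0$, which proves the first assertion.

For small $\delta$, consider an orbit on $(-\infty,0]$ that stays within $\delta$ of $\mathcal K$. Its backward limit points lie in $\mathcal K$, where $\mathcal F$ is locally minimal. So $\mathcal F$ is constant and the orbit lies in $\mathcal K$.

We claim that, for some $\delta'>0$, every orbit and every $Q_\varepsilon$ with $\varepsilon<\delta'$ stays within $\delta$ of $\mathcal K$ once it has come within $\delta'$. Otherwise, translate a sequence of counterexamples to their exit times and apply Lemma 3. The limit is either defined for all negative times, or starts in $\mathcal K$ and extends backward as a constant. It ends at distance $\delta$, which contradicts the previous paragraph.

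Orbits trapped in this way converge to $\mathcal K$. The remaining assertions follow from convergence and continuous dependence on bounded time intervals, both supplied by Lemma 3. ∎

### C. The friction of the ring

Rotate the plane so that $k=(q,0)$. Then $\nu^P$ has density proportional to

$$\exp\big\{(\kappa S-qh_1-\tfrac12S^2-\tfrac14|h|^2)/D\big\},\qquad\kappa=1-2p. \tag{12}$$

**Lemma 5.**

- (a) *For $q=0$ and any real $\kappa$, the mean of $S$ under (12) is $M(\kappa)$. The function $n$ is positive and increasing.*
- (b) *The function $\gamma$ has the shape and expansion stated in the Theorem, and $\gamma'\ne0$ except at its minimum.*
- (c) *For $\alpha\in\{\frac14,\frac12\}$, $n(z)-\alpha z$ decreases strictly and then increases strictly on $\mathbb R$.*
- (d) *We have $n(0)<1.1$ and $n(2.2)>2.2$. If $\gamma(D)<1$, then $D^{-1/2}>2.2$.*

*Proof.* (a) The circular intensities $I_\pm=|A_1\pm iA_2|^2/2$ carry Lebesgue measure, with $S=I_++I_-$ and $|h|^2=4I_+I_-$. Hence $s=S/\sqrt D$ has density proportional to $e^{zs}\varpi(s)$, where $z=\kappa/\sqrt D$ and

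$$\varpi(s)=e^{-3s^2/4}\int_0^se^{x^2/4}dx=s\int_0^1e^{-(3-x^2)s^2/4}dx. \tag{13}$$

Let $Z(z)=\int_0^\infty e^{zs}\varpi\,ds$. Since $\varpi'=-\frac32s\varpi+e^{-s^2/2}$, integration by parts gives $\frac32Z'-zZ=\sqrt{2\pi}\,e^{z^2/2}\Phi$. As $Z(-\infty)=0$, we get $Z=\frac23\sqrt{2\pi}\,e^{z^2/3}G$. Thus $Z'/Z=n$, and $n'$ is a variance.

(b) Put $z=D^{-1/2}$, $Y=g/(zG)$ and $r=\Phi'/\Phi$. Then $\gamma=\frac13+2Y$ and

$$Y'=zY(j-Y),\qquad j=\frac13+\frac rz-\frac1{z^2},\qquad z^3j'=2-rz-rz^3-r^2z^2.$$

From $r\le2\Phi'$ we get $rz<\frac12$ and $rz^3<1$, so $j'>0$. Therefore $j-Y$ has positive derivative at each of its zeros, and has at most one zero.

Now $Y\to\infty$ as $z\to0$. Integration by parts in $G$ gives $Y=\frac13-z^{-2}+O(z^{-4})$ as $z\to\infty$. So there is exactly one zero, and (b) follows.

(c) Let $H(s)=e^{s^2/4}/\int_0^se^{x^2/4}dx$. For any constant $C$,

$$Z(z)\,\big(n(z)-\alpha z-C\big)=\int_0^\infty e^{zs}\varpi(s)\big[(1-\tfrac32\alpha)s+\alpha H(s)-C\big]ds.$$

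At a critical point of the bracket, $H'<0$. Since $H'=H(s/2-H)$, at such a point $H''=H'^2/H+H/2-HH'>0$. The bracket thus has at most one critical point, and at most two zeros.

A Laplace transform has no more real zeros than its integrand has sign changes [16]. So $n(z)-\alpha z$ takes each value at most twice. It tends to $+\infty$ at both ends, because $n>\max(0,2z/3)$. This proves (c).

(d) By (13), $Z(0)=\int_0^12\,dx/(3-x^2)$. Thus

$$G(0)=\sqrt{3/(8\pi)}\,\log(2+\sqrt3)\in(0.4549,\,0.4551),$$

and $n(0)=1/(2G(0))<1.1$.

On $z\ge0$, $g''=e^{z^2/6}[(\frac13+\frac{z^2}9)\Phi-\frac z3\Phi']>0$, so the trapezoid rule overestimates $\int g$. Standard values of $\Phi$ give the following, rounded upward.

| $z$ | 0 | 0.4 | 0.8 | 1.2 | 1.6 | 2.0 | 2.2 |
|---|---|---|---|---|---|---|---|
| $g(z)$ | 0.500 | 0.674 | 0.877 | 1.125 | 1.449 | 1.904 | 2.210 |

Hence $G(2.2)<0.4551+2.5422<3$, while $g(2.2)>2.2$. So $Y(2.2)>\frac13$, which is equivalent to $n(2.2)>2.2$. By (b), $\gamma>1$ whenever $z\le2.2$. ∎

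### D. The other equilibria

Regard $\Psi$ as a function of $(p,q)$, and write $\langle\cdot\rangle$ for averages under (12). Then

$$\Psi_p=p+2\langle S\rangle-1-\beta,\qquad\Psi_q=q/2+\langle h_1\rangle. \tag{14}$$

**Lemma 6.** *Suppose $D^{-1/2}>2.2$. Then $\Psi_p\le\gamma(D)-\beta$ for $0\le q\le p\le1$. Also $\Psi_q>0$ for $p\ge1$ and $0<q\le p$.*

*Proof.* We first show that

$$\langle S\rangle\le M(\kappa+q)\le M(1-p). \tag{15}$$

Compare the laws of $S$ under (12) for the parameters $(\kappa,q)$ and $(\kappa+q,0)$. After averaging over the direction of $h$, their density ratio is proportional to

$$\mathbb E_S\big[e^{-qS/D}I_0(qS\xi/D)\big].$$

Here $I_0$ is the modified Bessel function. Under $\mathbb E_S$, the variable $\xi=|h|/S\in[0,1]$ has a fixed law reweighted by $e^{-S^2\xi^2/(4D)}$, so it decreases stochastically with $S$.

The bracket is nondecreasing in $\xi$. It is nonincreasing in $S$, since $I_0'\le I_0$. The density ratio is therefore nonincreasing, which gives the first inequality in (15). The second follows from $q\le p$.

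Let $z=D^{-1/2}$ and $\tilde n(x)=n(x)-x/2$. Lemma 5(c,d) gives $\tilde n(0)<\tilde n(2.2)<\tilde n(z)$, so $\tilde n\le\tilde n(z)$ on $[0,z]$. For $p\le1$ it follows that

$$p+2M(1-p)=1+2\sqrt D\,\tilde n((1-p)z)\le2M(1)=1+\gamma.$$

With (14) and (15), this proves the first claim.

For $p\ge1$, (15) gives $\langle S\rangle\le n(0)/z<\frac12$. The divergence-free vector field $\frac12(A_1,-A_2)$ differentiates $S,h_1,h_2$ into $h_1,S,0$. Integrating the derivative of (12) along it yields

$$q\langle S\rangle=-(2p-1)\langle h_1\rangle-\tfrac32\langle Sh_1\rangle.$$

Exchanging $A_1$ and $A_2$ shows that $\langle Sh_1\rangle\le0$. Thus $-\langle h_1\rangle\le q\langle S\rangle/(2p-1)<q/2$. ∎

### E. Proof of the Theorem

The assertions about $\gamma$ are Lemma 5(b). Along an orbit, put $\bar h=\int h\,d\nu$. By (8), $P$ vanishes either identically or never. In the second case,

$$\frac d{dt}\log|P|=-(\operatorname{Re}c)\Big[p+2m-1-\beta+\big(\tfrac12k+\bar h\big)\cdot\frac kp\Big]. \tag{16}$$

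This rate is bounded on $\mathcal X$, and tends to $\Lambda$ as the state approaches the ring.

*Part 1.* By (14), $\Psi(P)=\Psi(0)+(\gamma-\beta)|P|^2+O(|P|^4)$. So $0$ is a nondegenerate minimum when $\gamma>\beta$. The orbit with zero seed has $P\equiv0$, and therefore converges to the ring. Lemma 4 gives the claim.

*Part 2.* Lemma 6 applies for every $D<D_+$. In the window, it gives $\Psi_p(1,0)<0$. This persists for smaller $D$, since $M(-1)=\sqrt D\,n(-D^{-1/2})$ increases with $D$.

By Lemma 5(c) with $\alpha=\frac14$, $\Psi_p(p,0)$ then has exactly one zero $p_*>1$, where it changes from negative to positive. Nearby, $\Psi_q>0$ for $q>0$. So $\mathcal R$ is an isolated set of local minima, and Lemma 4 applies.

*Part 3.* We use the following fact.

(∗) For each $\delta>0$ there are $b_\delta,T_\delta>0$ with this property: if an orbit has $0<|P|\le b_\delta$ on $[t-T_\delta,t]$, then the rate (16) at time $t$ is within $\delta$ of $\Lambda$.

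If (∗) failed, compactness would give an orbit on $(-\infty,0]$ with $P\equiv0$ that differs from the ring. Its backward limit would be the ring, which uniquely minimizes $\mathcal F(0,\cdot)$. This is impossible because $\mathcal F$ is nonincreasing.

Fix $0<b\le b_{\Lambda/2}$. By (∗), every orbit with $P\ne0$ exceeds level $b$ at some finite time. Moreover, there is a fixed $T'$ such that no orbit starting at $|P|=b$ stays at or below $b$ for time $T'$. During that time, $|P|\ge be^{-CT'}$.

By Lemma 3, the same statements hold for $P_\varepsilon$ when $\varepsilon$ is small, uniformly in the starting time, with the lower bound halved. Applying this to each excursion below $b$ proves the first item, with $b'=be^{-CT'}/2$.

In axes where $k=(q,0)$, the critical points of $\Psi$ satisfy

$$(\Psi_p+\Psi_q)P_1=(\Psi_p-\Psi_q)P_2=0,\qquad|P_{1,2}|^2=(p\pm q)/2.$$

If $q<p$, then $\Psi_p=\Psi_q=0$. Lemma 6 forces $p>1$ and $q=0$, so the equilibrium lies in $\mathcal R$.

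If $q=p>0$, then $\Psi_q=-\Psi_p$. Lemma 6 gives $\Psi_q>0$, whether $p\le1$ or $p\ge1$. Opening the line into an ellipse therefore lowers $\Psi$.

The point $P=0$ is a local maximum of $\Psi$. It is not a limit point of our orbit, by the lower bound just proved. Since the limit set is connected, the second item follows.

For the third item, let $\mathsf J$ be the quarter turn. A seed is circular exactly when $\mathsf JP=\pm iP$. System (8) is invariant under rotations of the plane, and under multiplication of $P$ by a phase. By uniqueness, a circular seed with $\mathsf J$-invariant $\nu_{\rm in}$ stays circular. Its orbit must then converge to $\mathcal R$, and Lemma 4 finishes the argument.

*Part 4.* Take $\delta<\Lambda/2$, with $b_\delta\le b$. By (∗), the time for the orbit to reach $b_\delta$ lies between the two values $\log(1/|P_{\rm in}|)/(\Lambda\pm\delta)$, up to a bounded error.

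For small seeds, it then reaches $b$ within a further time $2\Lambda^{-1}\log(b/b_\delta)$, and crosses that level transversally. Hence $T_{\rm dwell}$ converges to this crossing time as $a\to\infty$. Let $P_{\rm in}\to0$, and then $\delta\to0$. ∎

The final state is aligned in the sense used in [5] and [8]. By (13), $\varpi(s)/s$ decreases. Comparison with a gamma density shows that on $\mathcal R$,

$$\mathbb E|u|^2=M(1-2p_*)\le\frac{2D}{2p_*-1},\qquad |V|^2=p_*.$$

Since $1-\cos\angle(V+u,V)\le2|u|^2/|V|^2$, the mean alignment on $\mathcal R$ is at least $1-4D/(p_*(2p_*-1))$.

## IV. Discussion

The transition occurs because weak noise slows the ring down. Noise gives each circling agent a counter-rotating component of mean intensity about $D$, which depresses the main component by about $2D$. The mean square speed falls to about $1-D$, and the friction on the center of mass to about $1-2D$. The ring fails once this friction drops below the gain supplied by the delays.

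In the strong-coupling regime, this proves the trends reported in [8]. There is a threshold, it survives as $N\to\infty$, and it rises with $\sigma_\tau$. The dwell-time coefficient $1/\Lambda$ also rises with $\sigma_\tau$, and it diverges like $(D-D_{\rm crit})^{-1}$. Parts 1 and 2 give the bistability needed for the hysteresis seen in [5]. The theorem also shows that the ring regains stability above $D_+$, and that it attracts at every noise level when $\beta<\gamma_{\min}$.

The result is asymptotic. The population limit precedes the strong-coupling limit, and $a_0$ is not explicit and may depend on the seed. We prove convergence to $\mathcal R$ for an open set of seeds, not for almost every seed. Some exceptions are unavoidable, because reflection-symmetric data keep the center of mass on a line.

The theorem does not cover the values $a=2$, $N=50$ of [8], and we do not claim to reproduce the numerical threshold found there. In so small a swarm, fluctuations may also cause escape from a ring that is still attracting. As a consistency check, the zero-noise boundary $\beta=1$ at $a=2$, $\sigma_\tau=0$ gives $\mu_\tau=(1+\pi)/2\approx2.07$, and the simulations in [6] lose the ring near $2.1$.
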